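\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title[Radius of comparison by general position]{A general position proof that the radius of comparison is at most half the mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Phillips proved that $\rc(C(X)\rtimes_h\Z)\le 1+36\mdim(h)$ for every minimal homeomorphism $h$ of a compact metric space $X$, and Niu improved the bound to $\frac12\mdim(h)$. We give a short, elementary and self-contained proof of the sharper bound. The required Cuntz subequivalence comes from one generic polynomial in a weighted shift and its adjoint.
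\end{abstract}

\maketitle

\section{Introduction}

For positive $a,b\in M_k(A)$, where $A$ is a unital C*-algebra, write $a\precsim b$ if $v_i^*bv_i\to a$ for some sequence $(v_i)$. For a tracial state $\tau$ on $A$, put $d_\tau(a)=\lim_n(\Tr\otimes\tau)(a^{1/n})$. The \emph{radius of comparison} $\rc(A)$ is the infimum of the $r>0$ such that, for all $k$ and all positive $a,b\in M_k(A)$, the condition
\begin{equation}\label{gap}
d_\tau(a)+r<d_\tau(b)\quad\text{for every tracial state $\tau$ on $A$}
\end{equation}
implies $a\precsim b$. Toms's original definition \cite{T06} assumes \eqref{gap} for all quasitraces. That is a stronger hypothesis, so our upper bound holds for his definition too.

For a finite open cover $\mathcal U$ of $X$, let $\mathcal D(\mathcal U)+1$ be the least multiplicity of a finite open refinement. The \emph{mean dimension} \cite{LW} of a homeomorphism $h$ of $X$ is
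\[
\mdim(h)=\sup_{\mathcal U}\lim_{N\to\infty}\frac1N\,
\mathcal D\big(\mathcal U\vee h^{-1}\mathcal U\vee\dots\vee h^{-N+1}\mathcal U\big).
\]

\begin{theorem}
Let $h$ be a minimal homeomorphism of an infinite compact metric space $X$. Then
\[
\rc(C(X)\rtimes_h\Z)\le\tfrac12\mdim(h).
\]
In particular, $\rc(C(X)\rtimes_h\Z)\le 1+36\mdim(h)$.
\end{theorem}

\subsection*{Previous results}
The bound $1+36\mdim(h)$ is the main theorem of Phillips \cite{Ph}. His proof uses Lindenstrauss's embedding theorem \cite{Li}, recursive subhomogeneous decompositions, Toms's comparison theorem for recursive subhomogeneous algebras \cite{T09}, and the theory of large subalgebras. The case of mean dimension zero is due to Elliott and Niu \cite{EN17}.

The bound $\frac12\mdim(h)$ is due to Niu \cite{N22}, who also proved it for $\Z^d$ \cite{N24}. Besides a Rokhlin lemma, his proof has three main parts:
\begin{itemize}
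\item[(i)] a tracial approximation of the crossed product by homogeneous algebras;
\item[(ii)] the comparison theorem for homogeneous algebras \cite{T08,T09}, which rests on vector bundle theory;
\item[(iii)] Cuntz comparison of open sets, which absorbs the remainder left by (i).
\end{itemize}
The simplest earlier proof I know of is this one, with (iii) taken from Naryshkin's dynamical comparison theorem \cite{Na}. The recent generalization \cite{ELNW} has the same structure. A preprint of OpenAI \cite{OAI}, extended by Elliott and Niu \cite{EN26}, proves the reverse inequality, so the constant $\frac12$ is optimal. Both papers quote Niu for the upper bound.

\subsection*{What is new}
The contribution of this note is the proof. It needs none of (i)--(iii), and none of the four tools listed for Phillips's proof. It assumes only textbook facts, and the Rokhlin lemma is proved as well.

To show $(a-\varepsilon)_+\precsim b$, it is enough to find $v$ such that $(\varepsilon-a)_++v^*bv$ is \emph{invertible}. We use a cutoff function to break the orbits into long finite blocks, and we count the parameters in a block using mean dimension. Two observations then replace the machinery above.
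\begin{enumerate}
\item On a block, invertibility says that $v$ moves one kernel off another. By a dimension count, one generic $v$ does this on all blocks at once. So there are no local solutions to glue together.
\item Invertibility is an open condition, so the cutoff function can afterwards be made invertible. So there is no remainder to absorb.
\end{enumerate}
The proof does not use simplicity of the crossed product. As a result it also answers Phillips's Question~5.3 in \cite{Ph}, on systems with an infinite minimal factor (Section~\ref{sec:more}). The upper bounds cited above assume minimality.

Several ingredients are borrowed. Breaking orbits goes back to Putnam \cite{Pu}. The function $\theta$ in Lemma~\ref{tower} is Lindenstrauss's \cite[\S3]{Li}, and that lemma is a version of \cite[Lemma~3.6]{N22}. Low-dimensional approximation along orbit segments appears in \cite{Li,EN17,Ph,N22}. Lemma~\ref{count} is a standard argument of Szeg\H{o} type (compare \cite{Ar}), and Lemma~\ref{generic} is an instance of the classical general position method.

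\section{Notation}

Let $A=C(X)\rtimes_h\Z$, with canonical unitary $u$, so that $ufu^*=f\circ h^{-1}$. The Laurent polynomials $\sum f_mu^m$ with $f_m\in C(X,M_k)$ are dense in $M_k(A)$. Each $x\in X$ gives a representation $\pi_x$ of $M_k(A)$ on $\ell^2(\Z,\C^k)$, with $M_k$-valued matrix entries
\[
\pi_x\Big(\sum_m f_mu^m\Big)_{ij}=f_{i-j}(h^ix).
\]
The sum $\bigoplus_x\pi_x$ is the regular representation, and is faithful.

Let $z[x,n]\in M_{kn}$ be the compression of $\pi_x(z)$ to the coordinates $0,\dots,n-1$. It is continuous in $x$, and the map $z\mapsto z[x,n]$ is unital and positive. The compression of $\pi_x(z)$ to the coordinates $t,\dots,t+n-1$ is $z[h^tx,n]$.

We write $y=y_+-y_-$ for the decomposition of a self-adjoint element into positive and negative parts. For a Hermitian matrix $H$, let $\nu(H)=\rank H_+$. This is the largest dimension of a subspace on which $H$ is positive definite. So $\nu$ is monotone, and $\nu(S^*HS)=\nu(H)$ for invertible $S$.

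\section{Four lemmas}

\begin{lemma}\label{cuntz}
Let $y,z,v$ be elements of a unital C*-algebra, with $y$ and $z$ self-adjoint.
\begin{itemize}
\item[(a)] If $y\le v^*zv$, then $y_+\precsim z_+$.
\item[(b)] If $y_++v^*z_+v$ is invertible, then $y_-\precsim z_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $\precsim$ is transitive, that $0\le a\le b$ implies $a\precsim b$, and that $a\precsim a^n$ for positive $a$. In (a), we have $y_+^3=y_+yy_+\le y_+v^*z_+vy_+$. In (b), we have $\kappa\le y_++v^*z_+v$ for some scalar $\kappa>0$, and so $\kappa y_-^2\le y_-v^*z_+vy_-$.
\end{proof}

\begin{lemma}[General position]\label{generic}
Let $P,Q,V_1,\dots,V_L\colon\R^d\to M_m$ be locally Lipschitz. Let $\Omega$ be the set of $\omega\in\R^d$ such that $V_1(\omega),\dots,V_L(\omega)$ span $M_m$ and
\[
\rank P(\omega)+\rank Q(\omega)>m+d/2 .
\]
Then for almost every $\lambda\in\C^L$, the function $V=\sum_l\lambda_lV_l$ satisfies
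\[
\ker Q(\omega)\cap\ker\big(P(\omega)V(\omega)\big)=0\quad\text{for all }\omega\in\Omega .
\]
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for $\lambda$. Then there are $\omega\in\Omega$ and $\xi\ne0$ with
\[
Q(\omega)\xi=0,\qquad K(\omega,\xi)\lambda=0,
\]
where $K(\omega,\xi)$ is the $m\times L$ matrix with columns $P(\omega)V_l(\omega)\xi$. Put $p=\rank P(\omega)$ and $q=\rank Q(\omega)$. The vectors $V_l(\omega)\xi$ span $\C^m$, so $K(\omega,\xi)$ has rank $p$.

Choose a nonzero $q\times q$ minor of $Q(\omega)$ and a nonzero $p\times p$ minor of $K(\omega,\xi)$. Cramer's rule expresses $\xi$ in terms of $\omega$ and $m-q$ coordinates of $\xi$. It then expresses $\lambda$ in terms of $\omega$, $\xi$ and $L-p$ coordinates of $\lambda$. These formulas define a locally Lipschitz map into $\C^L$, whose image contains $\lambda$. Its domain is the open subset of $\R^d\times\C^{m-q}\times\C^{L-p}$ on which the two minors are nonzero. This domain has real dimension
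\[
d+2(m-p-q)+2L<2L,
\]
so the image is a null set. The map depends only on the sizes and positions of the two minors, so only finitely many such maps occur.
\end{proof}

\begin{lemma}[From traces to ranks]\label{count}
Let $a,b\in M_k(A)$ be positive and satisfy \eqref{gap}. Let $\varepsilon>0$ and $c=\varepsilon-a$. Then there are $\delta>0$ and $n_0\ge1$ such that
\[
\nu(b[x,n]-2\delta)+\nu(c[x,n]-2\delta)\ge(k+r)n\quad\text{for all $x\in X$ and $n\ge n_0$}.
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails for some $x_i$, $n_i\to\infty$ and $\delta_i\to0$. Write $z_i=z[x_i,n_i]$. After passing to a subsequence, $\sigma(z)=\lim_i n_i^{-1}\Tr z_i$ exists for all $z\in M_k(A)$. It is a positive functional with $\sigma(1)=k$.

If $y,z$ are Laurent polynomials, then $\pi_x(y)$ and $\pi_x(z)$ are band matrices, so $(yz)_i-y_iz_i$ has rank and norm bounded independently of $i$. By density, the trace norm of $(yz)_i-y_iz_i$ is $o(n_i)$ for all $y,z\in M_k(A)$. This has two consequences. First, $\sigma$ is tracial, so $\sigma=\Tr\otimes\tau$ for a tracial state $\tau$ on $A$. Second, for self-adjoint $z$, the formula
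\[
\sigma(f(z))=\lim_i n_i^{-1}\Tr f(z_i)
\]
holds for polynomials $f$, and hence for continuous $f$.

Let $f\colon\R\to[0,1]$ be continuous and vanish on a neighbourhood of $(-\infty,0]$. For large $i$, we have $\Tr f(H)\le\nu(H-2\delta_i)$ for all Hermitian $H$. So $\sigma(f(b))+\sigma(f(c))\le k+r$. Letting $f$ increase to $1_{(0,\infty)}$ gives
\[
d_\tau(b)+d_\tau(c_+)\le k+r.
\]
The spectral measure of $a$ with respect to $\sigma$ has total mass $k$. It gives mass $d_\tau(a)$ to $(0,\infty)$ and mass $d_\tau(c_+)$ to $[0,\varepsilon)$. So $k\le d_\tau(a)+d_\tau(c_+)$. Hence $d_\tau(b)\le d_\tau(a)+r$, contradicting \eqref{gap}.
\end{proof}

\begin{lemma}[A Rokhlin tower]\label{tower}
Let $N\ge2$. There are a continuous function $g\colon X\to[0,1]$, a closed set $B\subset X$ and an integer $R$ such that, with $Y=g^{-1}(0)$ and $T=\bigcup_{j=0}^{N-1}h^jB$:
\begin{itemize}
\item[(a)] any $R$ consecutive points of an orbit include a point of $Y$;
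\item[(b)] the sets $B,hB,\dots,h^{N-1}B$ are disjoint, and $g=1$ on $T$;
\item[(c)] if $n\ge1$ and $x,h^nx\in Y$, then $n\ge N$, and $h^jx\notin T$ for at most $3n/N$ of the integers $j\in[0,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $h$ has no periodic points, there is a nonempty open set $U$ with $U\cap h^jU=\varnothing$ for $0<j<N^4$. Choose $g$ equal to $1$ outside $U$ and to $0$ on a nonempty open set. By minimality and compactness, finitely many translates of the latter set cover $X$. This gives (a) for some $R$.

Define a continuous function by
\[
\theta(x)=N\sum_{m=1}^{R}g(x)\,g(h^{-1}x)\cdots g(h^{-m+1}x).
\]
The last term is zero by (a), so $\theta(hx)=g(hx)(N+\theta(x))$. Thus $\theta(hx)=\theta(x)+N$ whenever $hx\notin U$. Put $q=N^2+1$, and let $B$ be the closed set
\[
B=\big\{x:\ x,hx,\dots,h^{N-1}x\notin U\ \text{ and }\ \theta(x)\in[0,N-1]+q\Z\big\}.
\]
If $x\in B$ and $0<j<N$, then $\theta(h^jx)\in[N,N^2-1]+q\Z$, so $h^jx\notin B$. Also $T\cap U=\varnothing$. This proves (b).

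For (c), note that $Y\subset U$, and split the orbit segment at its visits to $U$. It is then enough to treat the case where $x,h^nx\in U$ with no visit to $U$ in between. In this case $n\ge N^4$. For $1\le j\le n-N$, we have $h^jx\in B$ exactly when $\theta(x)+jN\in[0,N-1]+q\Z$. As $j$ runs through $q$ consecutive integers, $jN$ runs through all residues modulo $q$, so this happens at least $N-1$ times. Each visit to $B$ begins a run of $N$ visits to $T$, and these runs are disjoint. Since $N+q\le N^3\le n/N$, the number of $j\in[0,n)$ with $h^jx\in T$ is at least
\[
\frac{N(N-1)}{q}\,(n-N-q)\ge\Big(1-\frac2N\Big)\Big(1-\frac1N\Big)n\ge\Big(1-\frac3N\Big)n.\qedhere
\]
\end{proof}

\section{Proof of the theorem}

We may assume that $\mdim(h)$ is finite. Fix $r$ and $D$ with $\mdim(h)<D<2r$. Let $a,b\in M_k(A)$ be positive and satisfy \eqref{gap}, and let $\varepsilon>0$. It suffices to prove $(a-\varepsilon)_+\precsim b$. Put $c=\varepsilon-a$, and take $\delta$ and $n_0$ from Lemma~\ref{count}.

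\subsection*{Step 1: Approximate $b$ and $c$ using few parameters}
For $w\ge1$, identify $M_k^{2w+2}$ with $\R^e$, and give $\R^e$ the maximum norm. A continuous map $F=(f_0,\dots,f_w,f'_0,\dots,f'_w)\colon X\to\R^e$ determines self-adjoint elements
\[
b_F=\sum_{m=0}^w\big(f_mu^m+(f_mu^m)^*\big),\qquad
c_F=\sum_{m=0}^w\big(f'_mu^m+(f'_mu^m)^*\big).
\]
Choose $w$ and $F$ with $\|b_F-(b-\delta)\|<\delta$ and $\|c_F-(c-\delta)\|<\delta$. Choose $\rho>0$ such that both inequalities persist when $F$ is changed by at most $\rho$ in the supremum norm.

Let $\mathcal U$ be a finite open cover of $X$ such that $F$ varies by at most $\rho$ on each member. Choose $N\ge n_0+w$ so large that
\begin{equation}\label{N}
3(e+1)+2(k+r)w<(2r-D)N
\end{equation}
and that $\bigvee_{j=0}^{N-1}h^{-j}\mathcal U$ has a finite open refinement $(W_i)$ of multiplicity at most $DN$. Take points $x_i\in W_i$ and a partition of unity $(\psi_i)$ subordinate to $(W_i)$. Define $G=(G_0,\dots,G_{N-1})\colon X\to\R^{eN}$ by
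\[
G_j(x)=\sum_i\psi_i(x)F(h^jx_i).
\]
Then $\|G_j-F\circ h^j\|\le\rho$, and $G(X)$ lies in a finite union of linear subspaces of dimension at most $DN$.

Take $g,B,R,Y,T$ from Lemma~\ref{tower}. The closed sets $B,\dots,h^{N-1}B$ are disjoint. So Tietze's theorem gives a continuous $\tilde F\colon X\to\R^e$ with $\|\tilde F-F\|\le\rho$ and
\[
\tilde F(h^jx)=G_j(x)\qquad(x\in B,\ 0\le j<N).
\]
The elements $b_0=b_{\tilde F}$ and $c_0=c_{\tilde F}$ satisfy
\begin{equation}\label{sandwich}
b-2\delta\le b_0\le b,\qquad c-2\delta\le c_0\le c .
\end{equation}

Call $(x,n)$ a \emph{block} if $x\in Y$ and $n$ is the first return time of $x$ to $Y$. Then $N\le n\le R$. The \emph{word} of the block is
\[
\omega(x,n)=\big(\tilde F(h^jx),\,g(h^jx)\big)_{0\le j<n}\in\R^{(e+1)n}.
\]
Since $x,h^nx\notin T$, the times $j\in[0,n)$ with $h^jx\in T$ form at most $n/N$ disjoint runs of length $N$, each starting in $B$. Along such a run, $g$ equals $1$ and the values of $\tilde F$ form a point of $G(X)$. There are at most $3n/N$ other times, and there are finitely many ways to place the runs. Hence, for each $n$, \emph{the words of the blocks of length $n$ lie in finitely many affine subspaces of dimension at most}
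\[
d_n=Dn+3(e+1)n/N .
\]

\subsection*{Step 2: Cut the orbits into blocks}
Put
\[
\phi=\prod_{j=0}^{w-1}g\circ h^{-j},\qquad \beta=\phi b_0\phi,\qquad\gamma=\phi c_0\phi,\qquad s=gu .
\]
Let $\mathcal C$ be the C*-algebra of all $z\in M_k(A)$ such that, for every $x\in Y$, the operator $\pi_x(z)$ commutes with the projection onto the nonnegative coordinates. For $z\in\mathcal C$ and any $x\in X$, the operator $\pi_x(z)$ splits at each visit of the orbit to $Y$. It is therefore a direct sum of matrices $z[x',n]$, where the $(x',n)$ are blocks. For each block $(x,n)$, the map $z\mapsto z[x,n]$ is a $*$-homomorphism on $\mathcal C$.

If $x\in Y$, then $g(x)=0$ and $\phi(h^jx)=0$ for $0\le j<w$. The $(i,j)$ entries of $\pi_x(b_0)$ and $\pi_x(c_0)$ vanish for $|i-j|>w$. It follows that $\mathcal C$ contains $s$, $\beta$ and $\gamma$. It also contains the constant matrices $M_k$.

Let $(x,n)$ be a block. For $w\le j<n$ we have $\phi(h^jx)=g(h^jx)\cdots g(h^{j-w+1}x)>0$. So
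\[
\beta[x,n]=0\oplus\Phi\,b_0[h^wx,n-w]\,\Phi,\qquad
\gamma[x,n]=0\oplus\Phi\,c_0[h^wx,n-w]\,\Phi,
\]
where $\Phi=\phi[h^wx,n-w]$ is positive and invertible. By \eqref{sandwich} and Lemma~\ref{count}, and then by \eqref{N} and $n\ge N$,
\begin{equation}\label{ranks}
\nu(\beta[x,n])+\nu(\gamma[x,n])\ge(k+r)(n-w)>kn+d_n/2 .
\end{equation}
The same formulas show that $\beta[x,n]=\beta_n(\omega(x,n))$ and $\gamma[x,n]=\gamma_n(\omega(x,n))$, where $\beta_n$ and $\gamma_n$ are polynomial maps from $\R^{(e+1)n}$ to the Hermitian matrices that do not depend on $x$.

\subsection*{Step 3: Choose a generic element}
Let $v_1,\dots,v_L\in\mathcal C$ list the elements
\[
y\,(s^*)^i s^m(s^*)^j\qquad(y\text{ a matrix unit of }M_k,\quad 0\le i,j,m<R).
\]
For a block $(x,n)$, the matrix $S=s[x,n]$ is a weighted shift with nonzero weights $g(hx),\dots,g(h^{n-1}x)$. So each $v_l[x,n]$ is a polynomial function of the word $\omega(x,n)$. For $0\le i,j<n$, the matrix $(S^*)^iS^{n-1}(S^*)^j\in M_n(M_k)$ has exactly one nonzero entry, a multiple of $1_k$ in position $(n-1-i,j)$. So the matrices $v_l[x,n]$ span $M_{kn}$.

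The map $H\mapsto H_+$ on Hermitian matrices is Lipschitz, because it is the nearest point projection onto the positive cone in the Hilbert--Schmidt norm. For each $n\le R$, apply Lemma~\ref{generic} on each of the affine subspaces from Step~1. Take $P=(\beta_n)_+$ and $Q=(\gamma_n)_+$, and let $V_l$ be the polynomial giving $v_l[x,n]$. By \eqref{ranks} and the previous paragraph, $\Omega$ contains every word of a block that lies in the subspace. There are finitely many subspaces in all, so one $\lambda\in\C^L$ works for all of them. Put
\[
v=\sum_l\lambda_lv_l,\qquad z=\gamma_++v^*\beta_+v\in\mathcal C .
\]
For every block, $z[x,n]$ is the value of $Q+V^*PV$ at $\omega(x,n)$, and so it is positive definite.

If $1\le n\le R$ and $x$ lies in the compact set $Y\cap h^{-n}Y$, then $z[x,n]$ is a direct sum of such matrices, so it too is positive definite. By continuity in $x$, there is $\kappa>0$ with $z[x,n]\ge\kappa$ for all these pairs $(x,n)$, and in particular for all blocks. Hence $\pi_x(z)\ge\kappa$ for all $x\in X$, and \emph{$z$ is invertible}.

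\subsection*{Step 4: Undo the cut}
For $t>0$, put $\gamma'=(\phi+t)c_0(\phi+t)$. As $t\to0$, we have $\gamma'_+\to\gamma_+$. Fix $t>0$ so small that $\gamma'_++v^*\beta_+v$ is still invertible. Then $\gamma'_-\precsim\beta_+$ by Lemma~\ref{cuntz}(b). By \eqref{sandwich},
\[
a-\varepsilon\le-c_0=(\phi+t)^{-1}(-\gamma')(\phi+t)^{-1}
\qquad\text{and}\qquad\beta\le\phi b\phi .
\]
Applying Lemma~\ref{cuntz}(a) to these two inequalities, we obtain
\[
(a-\varepsilon)_+\precsim\gamma'_-\precsim\beta_+\precsim b .
\]
This proves the theorem. \qed

\section{Two complements}\label{sec:more}

\subsection*{Nonminimal systems}
A system $(X,h)$ has the \emph{marker property} if, for every $M$, there is an open set $U$ whose translates cover $X$ and which satisfies $U\cap h^jU=\varnothing$ for $0<j<M$. \emph{The theorem holds for every homeomorphism of a compact metric space with the marker property.}

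Indeed, the hypotheses on $(X,h)$ were used only in the first paragraph of the proof of Lemma~\ref{tower}. Take $U$ as above, with $M=N^4$. By compactness, for some $\eta>0$, finitely many translates of the open set $\{x:\operatorname{dist}(x,X\setminus U)>\eta\}$ cover $X$. Choose $g$ equal to $0$ on this set and to $1$ outside $U$. The rest of the proof is unchanged.

A system with an infinite minimal factor has the marker property, since $U$ can be pulled back from the factor. So both parts of \cite[Question~5.3]{Ph} have a positive answer, and the finiteness assumption made there is not needed.

\subsection*{Finite spaces}
Corollary~4.8 of \cite{Ph} is stated without assuming that $X$ is infinite. If $X$ is one finite orbit, then $M_k(A)\cong C(\R/\Z,M_m)$ for some $m$, and it is well known that $\rc(A)=0$. This also follows from our lemmas. Condition \eqref{gap} gives $\rank a(t)<\rank b(t)$ for all $t$, so $\nu(b(t))+\nu(c(t))\ge m+1$, where $c=\varepsilon-a$. By compactness, there are smooth self-adjoint $b_0\le b$ and $c_0\le c$ satisfying the same inequality. Apply Lemma~\ref{generic} with $d=1$ and with the matrix units as the $V_l$. It gives a constant $v$ such that $(c_0)_++v^*(b_0)_+v$ is invertible. Lemma~\ref{cuntz} then gives $(a-\varepsilon)_+\precsim(c_0)_-\precsim(b_0)_+\precsim b$.

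\end{document}
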